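\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Ss}{\mathbb{S}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Ff}{\overline{\mathbb{F}}_p}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\hgt}{height}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}

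\title[Counterexamples to the chromatic blueshift conjecture]{Chromatic heights of Tate constructions and counterexamples to the blueshift conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be an $\Ee_\infty$-ring spectrum of height $n$, and let $\cF$ be a proper family of subgroups of a finite abelian $p$-group. Burklund, Schlank and Yuan proved that the generalized Tate construction $\Phi^{\cF}R$ has height at least $n-\cork(\cF)$, and conjectured that equality holds. We disprove this conjecture for every prime, every $n\geq0$ and every family of positive corank. The first counterexamples are homotopy fixed points of finite groups acting on iterated topological Hochschild homology, which we study with the even approximations and the rescaling argument of Zha. A similar rescaling, applied to connective Morava $E$-theory, leads to a classification of the heights that occur for complex orientable rings with Noetherian homotopy. Finally, for each $n\geq0$ we construct one connective $\Ee_\infty$-ring of height $n$ whose Tate constructions, for all finite $p$-groups and all proper families, have height $n$.
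\end{abstract}

\maketitle

\section{Introduction}
Throughout, $p$ is a prime and all spectra are $p$-local. Let $R$ be an $\Ee_\infty$-ring. By a theorem of Hahn \cite{Hahn16}, the integers $j\geq0$ with $K(j)\otimes R\not\simeq0$ form an initial segment of $\mathbb N$. We write $\hgt(R)$ for its supremum, and put $\hgt(R)=-1$ when it is empty. The telescopes $T(j)$ lead to the same number \cite[Lemma 2.3]{LMMT24}.

Suppose that a finite group $G$ acts on an $\Ee_\infty$-ring $Y$, and let $\underline Y$ be the associated Borel complete genuine $G$-spectrum. A family $\cF$ of subgroups of $G$ determines a generalized Tate construction
\[\Phi^{\cF}Y:=(\widetilde E\cF\otimes\underline Y)^G.\]
This is $Y^{tG}$ when $\cF$ consists of the trivial subgroup. When $\cF$ consists of all proper subgroups, we denote it by $Y^{\tau G}$. The action is trivial unless another one is specified. A family is called proper if it does not contain $G$. If $G$ is an abelian $p$-group, the corank $\cork(\cF)$ is the least rank of a subgroup outside $\cF$.

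Greenlees--Sadofsky \cite{GS96}, Hovey--Sadofsky \cite{HoS96} and Kuhn \cite{Kuh04} showed that Tate constructions lower the height of chromatically localized spectra. This is known as blueshift. For a Morava $E$-theory, Barthel--Hausmann--Naumann--Nikolaus--Noel--Stapleton \cite[Theorem 3.5]{BHN19} found that the height drops by exactly $\cork(\cF)$. Related results can be found in \cite{AMS98,Rua23,Jin26,Hua26}. Using the chromatic Nullstellensatz, Burklund--Schlank--Yuan \cite[Theorem 9.8]{BSY22} deduced that
\begin{equation}\label{eq:BSY}
\hgt(\Phi^{\cF}R)\geq\max\{\hgt(R)-\cork(\cF),-1\}
\end{equation}
for every $\Ee_\infty$-ring $R$ and every proper family of subgroups of a finite abelian $p$-group. Their chromatic blueshift conjecture \cite[Conjecture 9.9]{BSY22} predicts that equality always holds; see also \cite{Bec}. For instance, it predicts that $R^{tC_p}$ has height $n-1$ whenever $R$ has height $n\geq0$.

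Our first theorem uses recent work of Zha on redshift \cite{Zha26a,Zha26b}. For a connective $\Ee_\infty$-ring $R$ of height $m\geq1$, he proved that $(T^r\otimes R)^{hT^r}$ has height $m+r$, where $T^r\otimes R$ is the $r$-fold iterated topological Hochschild homology. He maps $R$ to a connective Morava $E$-theory and uses the Wilson spaces of Hahn--Raksit--Wilson \cite{HRW} to replace $T^r\otimes R$ by an even ring. He then rescales the Euler classes of the torus together with the classes $v_j$, and controls the result with a Moore determinant. We observe that, after this rescaling, the Euler classes can be made into independent torsion points of the formal group. Such points are what a Tate construction detects. They survive to the fixed points of a finite subgroup of the torus, although these fixed points only have height $m$. In this way every connective ring of positive height produces counterexamples.

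\begin{thm}\label{thm1}
Let $R$ be a connective $\Ee_\infty$-ring of finite height $m\geq1$, and assume that $p$ is odd if $m=1$. For $r,k\geq1$, put $S=(T^r\otimes R)^{hT^r[p^k]}$. Then $S$ has height $m$. If $A$ is an abelian group of rank at most $r$ with $p^kA=0$, then $\Phi^{\cF}S$ has height $m$ for every proper family $\cF$ of subgroups of $A$.
\end{thm}

There are also examples that can be checked by hand. The even periodic ring $R=(\mathrm{ku}_p^{\wedge})^{tC_{p^2}}$ has
\[\pi_0R\cong\Zz_p[q]/(1+q+\cdots+q^{p^2-1}),\]
with formal group law $x+y+(q-1)xy$. Since $q-1$ is nilpotent modulo $p$, the height of $R$ is zero. Let $\zeta$ be a primitive $p^2$-th root of unity. The element $(\zeta^p-1)/(\zeta-1)$ is topologically nilpotent, so $q\mapsto\zeta$ and $x\mapsto(\zeta^p-1)/(\zeta-1)$ define a ring map
\[\pi_0(R^{tC_p})\cong\pi_0R((x))/[p](x)\longrightarrow\Qq_p(\zeta).\]
Thus $R^{tC_p}$ has height zero as well.

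It remains to find out what is true in place of the conjecture. For a finite abelian $p$-group $A$, put
\[h_R(A):=\hgt(R^{\tau A}).\]
Then $h_R(0)=\hgt(R)$, and $\hgt(\Phi^{\cF}R)$ is the maximum of $h_R$ over the subgroups outside $\cF$. For two such groups, put
\[d(A,A'):=\max_{l\geq0}\bigl(\rk(p^lA')-\rk(p^lA)\bigr)\geq0.\]
We will see that \eqref{eq:BSY} implies
\begin{equation}\label{eq:lip}
h_R(A')\geq h_R(A)-d(A,A').
\end{equation}
We say that $R$ has Noetherian homotopy if $\pi_{2*}R$ is a Noetherian ring and $\pi_*R$ is a finitely generated module over it. Our second result describes all the functions $h_R$ for complex orientable rings of this kind.

\begin{thm}\label{thm2}
A function $h$ on isomorphism classes of finite abelian $p$-groups equals $h_R$ for some complex orientable $\Ee_\infty$-ring $R$ with Noetherian homotopy if and only if there are finitely many groups $A_i$ and integers $j_i\geq0$ such that
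\[h(A)=\max\bigl(\{-1\}\cup\{j_i-d(A_i,A)\}_i\bigr)\qquad\text{for all }A.\]
\end{thm}

The conjecture says that all the $A_i$ can be taken to be zero. By contrast, Theorem \ref{thm2} shows that \eqref{eq:lip} is the only relation among finitely many values of $h_R$. In particular, at every prime, $\Phi^{\cF}R$ can have any height between the bound \eqref{eq:BSY} and $\hgt(R)$. The theorem also yields a corrected form of the conjecture: for each of these rings, $R^{\tau(\Zz/p^k)^r}$ has the predicted height once $k$ is large. See Corollary \ref{cor:final}. Our third result shows that even this corrected form fails for general $\Ee_\infty$-rings.

\begin{thm}\label{thm3}
For every $n\geq0$, there is a connective $\Ee_\infty$-ring $U$ of height $n$ which admits an $\Ee_\infty$-map $U^{\tau G}\to U$ for every finite $p$-group $G$. Consequently, $\Phi^{\cF}U$ has height $n$ for every finite $p$-group $G$ and every proper family $\cF$ of its subgroups.
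\end{thm}

The ring $U$ is obtained from the sphere by freely killing a large power of $v_{n+1}$, and the theorem follows from a version of the Segal conjecture for $U$. Of the three theorems, only the first depends on results of \cite{Zha26b}. What we need from that paper is stated in Proposition \ref{prop:zha}.

\subsection*{Organization}
Section \ref{sec2} collects facts on Tate constructions and expresses their heights through torsion points. We prove Theorem \ref{thm1} in Section \ref{sec3}. In Section \ref{sec4} we realize each function $\max\{j-d(A,-),-1\}$ by a ring $R(A,j)$, and in Section \ref{sec5} we finish the proof of Theorem \ref{thm2}. Section \ref{sec6} contains the proof of Theorem \ref{thm3}.

\subsection*{Conventions}
We use the language of $\infty$-categories \cite{HA}. In addition:
\begin{enumerate}
\item The letters $A$ and $A'$ denote finite abelian $p$-groups, and $A^*$ is the character group of $A$. It is abstractly isomorphic to $A$. The coordinate characters of $T^r$ are $\lambda_1,\ldots,\lambda_r$.
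\item We fix the Hazewinkel generators $v_0=p,v_1,v_2,\ldots$ in $\pi_*\MU$. The universal $p$-series can then be written as
\begin{equation}\label{eq:pseries}
[p](x)=\sum_{j\geq0}v_jx^{p^j}g_j(x),\qquad g_j\in\pi_*\MU[[x]],\quad g_j(0)\in\Zz_{(p)}^\times.
\end{equation}
A prime ideal of a $\pi_*\MU$-algebra has \emph{type $j$} if it contains $v_0,\ldots,v_{j-1}$ but not $v_j$.
\item Power series over a graded ring are taken in the graded sense, and its prime ideals are taken to be homogeneous. This loses nothing, because the homogeneous elements of any prime generate a prime.
\item For a module spectrum $M$, the iterated cofiber of $a_1,\ldots,a_s$ is $M/(a_1,\ldots,a_s)$.
\item A unital map $R\to R'$ between $\Ee_\infty$-rings gives $\hgt(R)\geq\hgt(R')$. We use this without comment.
\end{enumerate}

\section{Recollections on Tate constructions and torsion points}\label{sec2}
We begin with standard consequences of isotropy separation.

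\begin{lem}\label{lem:isotropy}
Let a finite group $G$ act on an $\Ee_\infty$-ring $Y$.
\begin{enumerate}
\item For a proper family $\cF$, possibly empty, we have $\hgt(\Phi^{\cF}Y)=\max_{H\notin\cF}\hgt(Y^{\tau H})$.
\item For a normal subgroup $N$, there is an $\Ee_\infty$-map $Y^{\tau G}\to(Y^{\tau N})^{\tau(G/N)}$, where $Y^{\tau N}$ has the residual action.
\item We have $\hgt(Y^{\tau G})\leq\hgt(Y)=\hgt(Y^{hG})$.
\end{enumerate}
\end{lem}
\begin{proof}
The geometric $H$-fixed points of $\widetilde E\cF\otimes\underline Y$ are $Y^{\tau H}$ for $H\notin\cF$, and vanish otherwise. So $\Phi^{\cF}Y$ has ring maps to these $Y^{\tau H}$. It also has a finite filtration whose quotients are their homotopy orbits for the Weyl groups. This proves (1). For (2), apply $\Phi^{G/N}$ to the map from $\Phi^N\underline Y$ to its Borel completion.

The diagonal of the norm \cite{HHR16} is a unital map $Y\to(Y^{\otimes G})^{\tau G}$. Since $Y^{\otimes G}$ is the free $\Ee_\infty$-ring with $G$-action on $Y$, it maps equivariantly to $Y$. We get a unital map $Y\to Y^{\tau G}$, and hence the inequality in (3). The equality follows from (1) for the empty family.
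\end{proof}

The rank of $p^lA$ is the number of cyclic factors of $A$ of order greater than $p^l$. Therefore $d(A,A')\leq s$ if and only if $A'$ is a quotient of $A\times(\Zz/p^k)^s$ for large $k$. The function $d$ satisfies the triangle inequality, and $d(A,A')=0$ if $A'$ is a subquotient of $A$. For a subgroup $\Gamma\subseteq A$, subadditivity of ranks gives
\begin{equation}\label{eq:d}
d(\Gamma,A)\leq\rk(A/\Gamma),\qquad d(A/\Gamma,A)\leq\rk(\Gamma).
\end{equation}

\begin{lem}\label{lem:lip}
The inequality \eqref{eq:lip} holds for every $\Ee_\infty$-ring $R$.
\end{lem}
\begin{proof}
Choose a surjection $A\times A''\to A'$ with $\rk(A'')=d(A,A')$. Recall that $R^{\tau G}=\colim_V(S^V\otimes R)^{hG}$, where $V$ runs through the representations with $V^G=0$. Thus inflation and Lemma \ref{lem:isotropy}(2) give ring maps
\[R^{\tau A'}\longrightarrow R^{\tau(A\times A'')}\longrightarrow(R^{\tau A})^{\tau A''}.\]
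The residual action of $A''$ is trivial, so we may apply \eqref{eq:BSY} to the ring $R^{\tau A}$.
\end{proof}

Next we turn to complex oriented rings. The following criterion is well known.

\begin{lem}\label{lem:koszul}
Let $R$ be a complex oriented $\Ee_\infty$-ring and let $j\geq0$. Then $\hgt(R)\geq j$ if and only if $R/(v_0,\ldots,v_{j-1})[v_j^{-1}]\not\simeq0$.
\end{lem}
\begin{proof}
The two orientations of $R\otimes\MU$ give the same ideals $(v_0,\ldots,v_i)$ for all $i$. Hence the vanishing of $(R\otimes\MU)/(v_0,\ldots,v_{j-1})[v_j^{-1}]$ does not depend on which one is used. For the orientation coming from $R$, this module is a sum of shifts of $R/(v_0,\ldots,v_{j-1})[v_j^{-1}]$. For the other one, it is the tensor product of $R$ with $\MU/(v_0,\ldots,v_{j-1})[v_j^{-1}]$, which has the Bousfield class of $K(j)$ by \cite[Theorem 2.1]{Rav84}.
\end{proof}

Let $T^r$ act on an $\Ee_\infty$-ring $Y$ such that $Y^{hT^r}$ is complex oriented. A character $\chi$ has an Euler class $x_\chi\in\pi_{-2}Y^{hT^r}$, and we write $x_i=x_{\lambda_i}$. For $A=\prod_iC_{p^{a_i}}\subseteq T^r$, the space $T^r/A$ is the product of the unit circles of the characters $p^{a_i}\lambda_i$. The Gysin sequences and the Thom isomorphism therefore give equivalences of $Y^{hT^r}$-modules
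\begin{equation}\label{eq:gysin}
Y^{hA}\simeq Y^{hT^r}/([p^{a_1}](x_1),\ldots,[p^{a_r}](x_r)),\qquad Y^{\tau A}\simeq Y^{hA}[x_\chi^{-1}\mid0\neq\chi\in A^*].
\end{equation}

For a Noetherian graded $\pi_*\MU$-algebra $B$, define the Noetherian graded ring
\[B_A:=B[[x_1,\ldots,x_r]]/([p^{a_1}](x_1),\ldots,[p^{a_r}](x_r)).\]
It carries the universal homomorphism $\chi\mapsto x_\chi$ from $A^*$ to the formal group, so it is functorial in $A^*$. We call a prime of $B_A$ \emph{faithful} if it contains no $x_\chi$ with $\chi\neq0$.

\begin{lem}\label{lem:primes}
Let $R$ be a complex oriented $\Ee_\infty$-ring with Noetherian homotopy. Put $B=\pi_{2*}R$, and let $j\geq0$.
\begin{enumerate}
\item The $B_A$-module $\pi_*R^{hA}$ is finitely generated and has full support.
\item We have $h_R(A)\geq j$ if and only if $B_A$ has a faithful prime of type $j$.
\item If $\fq\subset B_A$ is any prime of type $j$ and $\Gamma=\{\chi\in A^*\mid x_\chi\in\fq\}$, then $h_R(A^*/\Gamma)\geq j$.
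\end{enumerate}
\end{lem}
\begin{proof}
The $B[[x_1,\ldots,x_r]]$-module $\pi_*R^{hT^r}$ is finitely generated and has full support. Suppose that $M$ is an $R^{hT^r}$-module with finitely generated homotopy, and that $a$ is an even class. Then $\pi_*(M/a)$ is finitely generated, and Nakayama's lemma shows that its support consists of the primes in the support of $\pi_*M$ which contain $a$. Now (1) and (2) follow from \eqref{eq:gysin} and Lemma \ref{lem:koszul}. For (3), let $A'\subseteq A$ be the annihilator of $\Gamma$. The universal property gives $B_A/(x_\chi\mid\chi\in\Gamma)\cong B_{A'}$, and $\fq$ defines a faithful prime of this ring.
\end{proof}

\section{The height of $W(r,m)^{\tau A}$ and the proof of Theorem \ref{thm1}}\label{sec3}
In this section $m\geq1$, and $p$ is odd if $m=1$. Let $L$ be an algebraically closed field of characteristic $p$, and let $e_m(L)$ be the connective cover of the Morava $E$-theory $E_m(L)$. The following is contained in Proposition 3.5 of \cite{Zha26b} and the first paragraph of the proof of Proposition 4.2 there.

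\begin{prop}[Zha]\label{prop:zha}
There are an even $\Ee_\infty$-$\MU$-algebra $W=W(r,m)$ with a $T^r$-action and an equivariant $\Ee_\infty$-map $T^r\otimes e_m(L)\to W$ with the following properties. Put $Z=W^{hT^r}$, and let $t_i\in\pi_{-2}Z$ be the Euler class of $\lambda_i$. Then $\pi_*Z$ contains classes $u,u_1,\ldots,u_{m-1}$, $c_j$ and $b_{i,j}$ such that:
\begin{enumerate}
\item The sequence $u,p,u_1,\ldots,u_{m-1}$ is regular in $\pi_*W$. The quotient ring $\Lambda$ is a nonzero free module over a polynomial subring $L[\zeta_1,\ldots,\zeta_r]$.
\item For all $j\geq1$ we have $v_j=c_ju^{p^j-1}+\sum_{i=1}^rt_ib_{i,j}$ in $\pi_*Z$. Here $c_j=u_j$ for $j<m$, the class $c_m$ is a unit, and $b_{i,j}$ maps to $a_j\zeta_i^{p^{j-1}}\in\Lambda$ with $a_j\in L^\times$.
\end{enumerate}
\end{prop}

For elements $X_1,\ldots,X_r$ of an $\Fp$-algebra, let $\Delta(X)=\det(X_i^{p^l})$ be the Moore determinant, where $1\leq i\leq r$ and $0\leq l<r$. It is divisible by every nontrivial $\Fp$-linear combination of the $X_i$. If $l$ runs instead from $s$ to $s+r-1$, the determinant is $\Delta(X)^{p^s}$.

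\begin{prop}\label{prop:W}
For $k\geq1$ and $A=T^r[p^k]$, the height of $W^{\tau A}$ is at least $m$.
\end{prop}
\begin{proof}
We construct a nonzero $Z$-module on whose homotopy the $t_i$ are independent points of order $p^k$ of a formal group of height $m$. The rescaling that produces the ring $C_1$ below is the weighted filtration of \cite[Proposition 4.2]{Zha26b}, written in another form.

By Proposition \ref{prop:zha}(1), the quotient of $W$ by any initial segment of $u,p,u_1,\ldots,u_{m-1}$ is even. Its homotopy fixed points for any subtorus are then even too. It follows that
\begin{equation}\label{eq:regular}
u,\ p,\ u_1,\ldots,u_{m-1},\ t_1,\ldots,t_r
\end{equation}
is a regular sequence in $\pi_*Z$, with quotient $\Lambda$. Let $Z'=Z\otimes_{\MU}\mathrm{MUP}$, so that $\pi_0Z'$ is $\pi_*Z$ with its grading forgotten. Choose a lift $D\in\pi_0Z'$ of $\Delta(\zeta)$. The ring $\Lambda'=\Lambda[D^{-1}]$ is nonzero. Put $N=m+r$, and adjoin polynomial variables of degree zero to form the even periodic $\Ee_\infty$-ring
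\[P=Z'[D^{-1}][\eta_1,\ldots,\eta_{m-1},\theta_1,\ldots,\theta_r,w_m,\ldots,w_{N-1}]^\wedge_u.\]
The ring $\pi_0P$ is $u$-adically complete and $u$-torsion free. If $C$ is any ring with these two properties and $f\in C$ is a nonzerodivisor modulo $u$, then $f$ is a nonzerodivisor and $C/f$ has both properties again. We apply this to three successive lists of elements.

The first list is
\[p,\qquad u_j-u^{p^m-p^j}\eta_j\quad(1\leq j<m),\qquad t_i-u^{p^m-1}\theta_i\quad(1\leq i\leq r).\]
It is regular modulo $u$ by \eqref{eq:regular}. The quotient $C_1$ of $\pi_0P$ satisfies $C_1/u=\Lambda'[\eta,\theta,w]$. Put $\ell_j=\sum_i\theta_i\zeta_i^{p^{j-1}}$. By Proposition \ref{prop:zha}(2), we have $v_j=u^{p^m-1}V_j$ in $C_1$ for all $j\geq1$, where modulo $u$
\[V_j\equiv\begin{cases}\eta_j+a_j\ell_j,&j<m,\\ c_m+a_m\ell_m,&j=m,\\ a_j\ell_j,&j>m.\end{cases}\]

Define an increasing sequence of positive integers by $\sigma_0=p^m-1$ and $\sigma_{l+1}=\sigma_0+p^N\sigma_l$. The second list is
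\[V_j\quad(1\leq j<m),\qquad V_j-u^{(p^N-p^j)\sigma_{k-1}}w_j\quad(m\leq j<N).\]
Since $\Delta(\zeta)$ is invertible, any $r$ consecutive forms $\ell_j$ are a basis for the linear forms in $\theta$. So, modulo $u$, this list arises from the variables $\eta,\theta$ by an invertible affine substitution. The quotient $C_2$ therefore satisfies $C_2/u=\Lambda'[w]$. The images of the $\theta_i$ in this ring lie in $\Lambda'$, where $\ell_m$ is a unit and $\ell_{m+1}=\cdots=\ell_{N-1}=0$.

We claim that $V_N$ and $\Delta(\theta)$ map to units of $\Lambda'$. The elements $\ell_{m+1},\ldots,\ell_N$ generate the ideal $(\theta_1,\ldots,\theta_r)$, which contains the unit $\ell_m$. Hence $\ell_N$ is a unit. Moreover, for $0\leq l\leq l'<r$ we have
\[\sum_i\theta_i^{p^l}\zeta_i^{p^{m-1+l'}}=\ell_{m+l'-l}^{p^l}.\]
Thus the product of the matrices $(\theta_i^{p^l})_{l,i}$ and $(\zeta_i^{p^{m-1+l'}})_{i,l'}$ is triangular with units on the diagonal. This proves the claim.

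Now we evaluate the $p$-series in $C_2$. Since $t_i\in uC_2$, the map $\pi_*Z\to C_2$ commutes with the evaluation of power series at the $t_i$. Let $\kappa\in(\Lambda')^\times$ be the image of $g_N(0)V_N$. Take $x=u^{\sigma_l}X$ with $X\in C_2$ and $0\leq l\leq k-1$. In \eqref{eq:pseries}, the terms with $j<m$ vanish, and those with $j>N$ are divisible by $u^{\sigma_{l+1}+1}$. For $m\leq j<N$, the $j$-th term is
\[u^{\sigma_{l+1}+(p^N-p^j)(\sigma_{k-1}-\sigma_l)}\,w_jX^{p^j}g_j(x).\]
It follows that $[p](x)=u^{\sigma_{l+1}}X'$, where modulo $u$
\[X'\equiv\begin{cases}\kappa X^{p^N},&l<k-1,\\ \kappa X^{p^N}+\sum_{j=m}^{N-1}g_j(0)w_jX^{p^j},&l=k-1.\end{cases}\]
Starting from $t_i=u^{\sigma_0}\theta_i$, we find that $[p^{k-1}](t_i)=u^{\sigma_{k-1}}X_i$ with $X_i\equiv\kappa'\theta_i^{p^{N(k-1)}}$, where $\kappa'\in(\Lambda')^\times$ does not depend on $i$. In particular, $\Delta(X)$ is a unit. One more step gives
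\[[p^k](t_i)=u^{\sigma_k}f_i,\qquad f_i\equiv\kappa X_i^{p^N}+\sum_{j=m}^{N-1}g_j(0)w_jX_i^{p^j}\pmod u.\]

The third list is $f_1,\ldots,f_r$. Modulo $u$, it arises from the variables $w$ by an invertible affine substitution. So $C_3=C_2/(f_1,\ldots,f_r)$ is $u$-adically complete and $u$-torsion free, with $C_3/u=\Lambda'$. In particular, $C_3[u^{-1}]\neq0$. By construction,
\begin{equation}\label{eq:zero}
v_0,\ldots,v_{m-1},\ [p^k](t_1),\ldots,[p^k](t_r)
\end{equation}
vanish in $C_3$. Since the matrix $(X_i^{p^j})_{m<j\leq N}$ is invertible, the equations $f_i=0$ show that $w_m$ divides $\kappa$ modulo $u$. Hence $w_m$ is a unit of $C_3$, and $v_m$ is a unit of $C_3[u^{-1}]$.

If $\chi\in A^*$ has order $p$, its Euler class $t_\chi$ is a formal sum of multiples of the points $[p^{k-1}](t_i)$. So $t_\chi$ is $u^{\sigma_{k-1}}$ times an element congruent modulo $u$ to a nontrivial $\Fp$-linear combination of the $X_i$. It is therefore a unit of $C_3[u^{-1}]$. The same holds for every $\chi\neq0$, because $t_\chi$ divides $t_{p\chi}$.

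Lift the three lists to $\pi_0P$, take the iterated cofiber, and invert $u$. We obtain an even periodic $Z$-module $M$ with $\pi_0M=C_3[u^{-1}]$. The classes $v_m$ and $t_\chi$ act invertibly on $M$. By \eqref{eq:gysin}, the module
\[M\otimes_ZW^{\tau A}/(v_0,\ldots,v_{m-1})[v_m^{-1}]\]
is thus the iterated cofiber of the classes \eqref{eq:zero} on $M$. These classes act by zero on $\pi_*M$, so they act nilpotently on the homotopy of each intermediate cofiber. Such a class cannot act invertibly on a nonzero module. Hence the iterated cofiber is nonzero, and Lemma \ref{lem:koszul} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $Y=T^r\otimes R$ and $A_0=T^r[p^k]$. The ring maps $R\to Y\to R$ show that $Y$ has height $m$. So does $S=Y^{hA_0}$, by Lemma \ref{lem:isotropy}(3). By \cite[Corollary 5.2]{BSY22} there is an $\Ee_\infty$-map $R\to E_m(L)$ for some $L$. It lifts to $e_m(L)$ because $R$ is connective. Give $S$ the trivial action. We then have $A_0$-equivariant ring maps $S\to Y\to W$, and hence ring maps
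\[S\longrightarrow S^{\tau A_0}\longrightarrow Y^{\tau A_0}\longrightarrow W^{\tau A_0}.\]
Proposition \ref{prop:W} gives $h_S(A_0)=m$. Every subgroup $A'$ of $A$ has $d(A_0,A')=0$, so $h_S(A')=m$ by Lemma \ref{lem:lip}. Now apply Lemma \ref{lem:isotropy}(1).
\end{proof}

In this proof one can replace $Y$ by the smash power $R^{\otimes A_0}$. The role of Proposition \ref{prop:W} is then played by the Segal conjecture for smash powers \cite{LR12,NS18,BR23,Nik26}, which identifies $(R^{\otimes A_0})^{\tau A_0}$ with $R^\wedge_p$. So $(R^{\otimes A_0})^{hA_0}$ is a counterexample as well. This ring maps to $S$, so Theorem \ref{thm1} is the stronger statement.

\section{The $\Ee_\infty$-ring $R(A,j)$}\label{sec4}
We now rescale the Euler classes in a connective Morava $E$-theory with trivial action. In this case we can compute every value of $h_R$.

Fix $j\geq0$ and a group $A\cong\prod_{i=1}^r\Zz/p^{a_i}$, where $r\geq1$ and $a_i\geq0$. Put $N=j+r$ and $e=e_N(\Ff)$. Then $\pi_*e=E_0[u]$, where $E_0$ is the Lubin--Tate ring and $u$ has degree two. Let $F$ be the universal deformation over $E_0$. We orient $e$ so that its formal group law is $u^{-1}F(ux,ux')$. Let
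\[\widetilde A=\prod_{i=1}^rC_{p^{a_i+1}}\subseteq T^r,\qquad\Pi=\widetilde A^*.\]
Thus $\Pi$ has rank $r$ and $p\Pi\cong A$. Writing $t_\chi$ for the Euler class of $\chi\in\Pi$, we define
\[R(A,j):=e^{h\widetilde A}[t_\chi^{-1}\mid\chi\in\Pi\smallsetminus p\Pi].\]
Modulo $(p,u)$, this localization inverts the Moore determinant of the classes $t_i=t_{\lambda_i}$. The ring $R(\Zz/p,0)$ is the example from the introduction, with coefficients extended to the Witt vectors of $\Ff$.

Put $R=R(A,j)$ and $B=\pi_{2*}R$, and let $B'$ be the corresponding localization of $(\pi_*e)_{\widetilde A}$. By Lemma \ref{lem:primes}(1), $\pi_*R$ is a finitely generated $B'$-module with full support. So $R$ has Noetherian homotopy. Moreover, $B_{A'}=B\otimes_{B'}B'_{A'}$, and every prime of $B'_{A'}$ lies under a prime of $B_{A'}$.

The upper bound comes from counting \'etale torsion points, as in \cite{BHN19}.

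\begin{lem}\label{lem:upper}
If $h_R(A')\geq i\geq0$, then $d(A,A')\leq j-i$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:primes}(2), there is a faithful prime $\fp\subset B_{A'}$ of type $i$. We claim that $u\notin\fp$. For $i>0$ this holds because $u$ divides $v_i$. For $i=0$, note that the group law is additive modulo $u$. Hence $p^{a_1+1}t_1\in(u)$, while $t_1$ is a unit and $p\notin\fp$.

Let $\Omega$ be an algebraic closure of the fraction field of $B_{A'}/\fp$. The kernel of $E_0\to\Omega$ has type $i$. So the $\Omega$-points of the $p$-divisible group of $F$ form a group isomorphic to $(\Qq_p/\Zz_p)^{N-i}$. The degree zero part of $(\pi_*e)[[t,x]]$ is the power series ring $E_0[[ut,ux]]$. Its map to $\Omega$ factors through the finite flat $E_0$-algebra which classifies homomorphisms from $\Pi\times A'^*$ to this $p$-divisible group. We obtain a homomorphism
\[\phi\colon\Pi\times A'^*\longrightarrow(\Qq_p/\Zz_p)^{N-i},\]
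and $\phi(\chi,\psi)=0$ if and only if the Euler class of $(\chi,\psi)$ lies in $\fp$. Since $\fp$ is faithful, $\phi$ is injective on $A'^*$. If $\chi\notin p\Pi$, the Euler class of $(\chi,\psi)$ is a power series in $x$ whose constant term $t_\chi$ is a unit. So it is a unit of $B_{A'}$, and $\phi(\chi,\psi)\neq0$.

Let $M_1=\phi(\Pi)$, $M_2=\phi(A'^*)\cong A'$ and $M=M_1+M_2$. We have shown that the kernel of the surjection $\Pi\to M/M_2$ lies in $p\Pi$. This has two consequences. First, $M_1\cap M_2\subseteq\phi(p\Pi)$ is a subquotient of $A$. Second, there is a map $M\to\Pi/p\Pi$ which is surjective on $M_1$. Hence the image of $M_1$ in $M/pM$ has dimension $r$, and
\[\rk\bigl(M_2/(M_1\cap M_2)\bigr)=\rk(M/M_1)=\rk(M)-r\leq N-i-r=j-i.\]
By \eqref{eq:d}, we get $d(A,A')\leq d(A,M_1\cap M_2)+d(M_1\cap M_2,M_2)\leq j-i$.
\end{proof}

For the lower bound, we need a deformation whose torsion points have prescribed valuations.

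\begin{lem}\label{lem:point}
There are a complete discrete valuation ring $\cO$ with valuation $\nu$ and maximal ideal $\mathfrak m$, a local map $E_0\to\cO$ whose kernel has type $j$, a number $\rho>0$ and an injective homomorphism $\phi\colon\Pi\to F(\mathfrak m)$ such that
\[\nu(\phi(\chi))=\rho\ \text{ for }\chi\notin p\Pi,\qquad\nu(\phi(\chi))>\rho\ \text{ for }\chi\in p\Pi.\]
\end{lem}
\begin{proof}
If $j=0$, let $\cO_0$ be the ring of Witt vectors of $\Ff$ and put $z=p$. If $j>0$, let $\cO_0=\Ff[[z]]$. Normalize the valuation by $\nu(z)=1$. Let $F_0$ be the $p$-typical formal group law over $\cO_0$ with
\[[p](x)=zx^{p^j}+_{F_0}x^{p^N}.\]
Its torsion points over an algebraic closure of the fraction field form a group $\Gamma\cong(\Qq_p/\Zz_p)^r$. The series $[p](x)$ has lowest term $zx^{p^j}$ and is congruent to $x^{p^N}$ modulo $z$. By its Newton polygon, all points of order $p$ have valuation $\nu_1=1/(p^N-p^j)\leq1$. If $0<\nu(y)\leq1$, the Newton polygon of $[p](x)-y$ shows that all its zeros have valuation $\nu(y)/p^N$. Therefore all points of order $p^l$ have the same valuation $\nu_l$, and $\nu_1>\nu_2>\cdots$.

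Let $a=\max_ia_i$, and choose a surjection $\Gamma[p^{a+1}]\to\Pi$ with kernel $H$. Both groups have rank $r$, so the preimage of $p\Pi$ is $\Gamma[p^a]$. In particular, $H\subseteq\Gamma[p^a]$. Let $\cO$ be the valuation ring of a finite extension over which the points of $\Gamma[p^{a+1}]$ are defined. By Lubin's construction \cite{Lub67,Str97}, the series
\[f(x)=\prod_{h\in H}(x+_{F_0}h)\]
is an isogeny from $F_0$ to a formal group law $F_1$ over $\cO$. It induces an injection $\phi\colon\Pi\to F_1(\mathfrak m)$. If $x$ has order $p^{a+1}$, then so does each $x+_{F_0}h$, and $\nu(f(x))=|H|\nu_{a+1}=:\rho$. If $x\in\Gamma[p^a]$, then each factor has valuation greater than $\nu_{a+1}$, and $\nu(f(x))>\rho$.

Isogenies preserve heights, so $F_1$ has height $N$ on the special fiber and height $j$ on the generic fiber. By Lubin--Tate theory, $F_1$ is isomorphic to the base change of $F$ along a local map $E_0\to\cO$. An isomorphism of formal group laws over $\cO$ preserves the valuations of points, which finishes the proof.
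\end{proof}

\begin{prop}\label{prop:realize}
For $R=R(A,j)$ and every $A'$, we have $h_R(A')=\max\{j-d(A,A'),-1\}$.
\end{prop}
\begin{proof}
By Lemmas \ref{lem:upper} and \ref{lem:lip}, it suffices to prove that $h_R(A)\geq j$. Take $\phi$ as in Lemma \ref{lem:point}, and put $y=\phi(\lambda_1)$. Extend $E_0\to\cO$ to $(\pi_*e)[[t_1,\ldots,t_r]]$ by
\[u\longmapsto y,\qquad t_i\longmapsto\phi(\lambda_i)/y\in\cO.\]
This is well defined, because in a homogeneous power series the exponent of $u$ tends to infinity with the degree in $t$. The class $t_\chi$ maps to $\phi(\chi)/y$. So the relations $[p^{a_i+1}](t_i)$ map to zero, and $t_\chi$ maps to a unit for $\chi\notin p\Pi$. We obtain a ring map $B'\to\cO$ which carries the formal group law to $y^{-1}F(yx,yx')$.

Identify $A^*$ with $p\Pi$. For $\psi\in p\Pi$, the element $\phi(\psi)/y$ lies in $\mathfrak m$. Hence the map extends to $B'_A\to\cO$ with $x_\psi\mapsto\phi(\psi)/y$. Its kernel gives a faithful prime of $B'_A$ of type $j$. This lies under a prime of $B_A$ with the same properties, and Lemma \ref{lem:primes}(2) applies.
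\end{proof}

\section{The proof of Theorem \ref{thm2}}\label{sec5}
Let $R$ be any complex oriented $\Ee_\infty$-ring with Noetherian homotopy, and put $B=\pi_{2*}R$. Let $I=(v_0,v_1,\ldots)\subseteq B$, and choose $N$ with $I=(v_0,\ldots,v_N)$. By \eqref{eq:pseries}, $I$ contains all coefficients of $[p](x)$, and it is generated by those of $x^i$ with $i\leq p^N$. A prime has a type if and only if it does not contain $I$, and the type is then at most $N$. In particular, $h_R\leq N$.

For a prime $\fp\subset B_A$, the Noetherian domain $C=B_A/\fp$ is complete, in the graded sense, with respect to the proper ideal $\fa$ generated by the $x_\chi$. By Krull's intersection theorem, an ideal $J\subseteq C$ with $J=\fa J$ is zero.

\begin{lem}\label{lem:divide}
Let $\fp\subset B_A$ be a faithful prime of type $j$, and let $V\subseteq A^*$ be a subgroup with $pV=0$. Over $C=B_A/\fp$ we have
\[[p](x)=g(x)\prod_{\chi\in V}(x-x_\chi)^{p^j},\]
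where $g$ is a power series with coefficients in $IC$.
\end{lem}
\begin{proof}
Since $\fp$ has type $j$, we can write $[p](x)=f(x^{p^j})$, where $f$ has coefficients in $IC$. The difference $x_\chi-x_{\chi'}$ is a unit multiple of $x_{\chi-\chi'}$. So the elements $x_\chi^{p^j}$ with $\chi\in V$ are distinct zeros of $f$ in $\fa$. If $c\in\fa$ is a zero of a series $\sum_if_iX^i$ with coefficients in $IC$, that series is divisible by $X-c$. The coefficients $\sum_lf_{i+l+1}c^l$ of the quotient lie in $IC$ again. Since $C$ is a domain, we may divide by the linear factors one after another.
\end{proof}

\begin{prop}\label{prop:limit}
Let $j\geq0$.
\begin{enumerate}
\item If $h_R(A)\geq0$, then $\rk(A)\leq N$.
\item If $h_R(A\times\Zz/p^k)\geq j$ for all $k$, then $h_R(A)\geq j+1$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), choose a faithful prime of $B_A$ of type zero, and apply Lemma \ref{lem:divide} with $V=A^*[p]$. The coefficients of $x^i$ in $[p](x)$ with $i<|V|$ lie in $\fa IC$. If $\rk(A)>N$, this gives $IC=\fa IC$. Then $IC=0$, which is a contradiction.

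For (2), put $A_k=A\times\Zz/p^k$, and fix $s\geq1$ with $p^sA=0$. Let $y\in B_{A_s}$ be the Euler class of a character of order $p$ of the factor $\Zz/p^s$. Let $J\subset B_{A_s}$ be the intersection of all faithful primes of type $j$. These primes form a locally closed subset of a Noetherian spectrum. Hence every prime minimal over $J$ is faithful of type $j$.

We claim that no power of $I$ lies in $J+(y)$. Suppose that $I^l\subseteq J+(y)$, and take $k>\max\{l,s\}$. By hypothesis, $B_{A_k}$ has a faithful prime of type $j$. Let $C$ be the quotient by this prime. The surjection $A_k\to A_s$ induces a map $B_{A_s}\to C$. Its kernel is faithful of type $j$, and so contains $J$. It sends $y$ to an element of the form $[p^{k-1}](x_\chi)$, which lies in $\fa I^{k-1}C$. Thus $I^lC=\fa I^lC$, and therefore $IC=0$. This contradiction proves the claim.

Consequently, some prime $\fq\supseteq J+(y)$ does not contain $I$. It contains a faithful prime $\fp$ of type $j$. The group $\Gamma=\{\chi\in A_s^*\mid x_\chi\in\fq\}$ has rank $b\geq1$, because $y\in\fq$. By Lemma \ref{lem:divide} for $\fp$ and $V=\Gamma[p]$, the series $[p](x)$ is divisible by $x^{p^{j+b}}$ modulo $\fq$. So $\fq$ has type at least $j+b$. Lemma \ref{lem:primes}(3) now gives $h_R(\overline A)\geq j+b$ for $\overline A=A_s^*/\Gamma$.

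By \eqref{eq:d}, we have $d(\overline A,A_s)\leq b$. Moreover, $\rk(p^lA)=\rk(p^lA_s)-1$ for $l<s$, and $p^lA=0$ for $l\geq s$. Hence $d(\overline A,A)\leq b-1$, and Lemma \ref{lem:lip} gives $h_R(A)\geq j+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $h_{R\times R'}=\max\{h_R,h_{R'}\}$, Proposition \ref{prop:realize} shows that $H\Fp\times\prod_iR(A_i,j_i)$ realizes the function in the theorem.

Conversely, let $R$ be as in this section and put $h=h_R$. Call $A$ \emph{extremal} if $h(A)\geq0$ and there is no $A'$ with $h(A')>h(A)$ and $h(A')-d(A',A)=h(A)$. The function $h$ is bounded. By \eqref{eq:lip} and the triangle inequality, every $A$ with $h(A)\geq0$ therefore satisfies $h(A)=h(A')-d(A',A)$ for some extremal $A'$. Using \eqref{eq:lip} again, we see that $h$ is the maximum of $-1$ and the functions $h(A')-d(A',-)$ with $A'$ extremal. It remains to show that there are only finitely many extremal groups.

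Suppose not. Their ranks are bounded by Proposition \ref{prop:limit}(1). After passing to a subsequence, we find extremal groups $A\times A'_1,A\times A'_2,\ldots$ on which $h$ has a constant value $j$, such that all $A'_l$ have the same rank $b\geq1$ and the orders of all their cyclic factors tend to infinity. By \eqref{eq:lip}, we have $h(A\times A'')\geq j$ for every $A''$ of rank at most $b$. Applying Proposition \ref{prop:limit}(2) $b$ times gives $h(A)\geq j+b$. Since $d(A,A\times A'_l)\leq b$, this and \eqref{eq:lip} show that $A\times A'_l$ is not extremal, a contradiction.
\end{proof}

We end this section with the consequences mentioned in the introduction.

\begin{cor}\label{cor:final}
In the following statements, all rings are complex orientable $\Ee_\infty$-rings with Noetherian homotopy.
\begin{enumerate}
\item Let $h$ be a function from a finite set of finite abelian $p$-groups to $\{-1,0,1,\ldots\}$. Then $h$ is the restriction of some $h_R$ if and only if it satisfies \eqref{eq:lip}.
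\item Let $\cF$ be a proper family of subgroups of $A$, let $n\geq0$, and let $\max\{n-\cork(\cF),-1\}\leq j\leq n$. Then there is a ring $R$ of height $n$ such that $\Phi^{\cF}R$ has height $j$.
\item For every $R$ there is $k_0$ such that $h_R((\Zz/p^k)^r)=\max\{\hgt(R)-r,-1\}$ for all $k\geq k_0$ and all $r$.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), apply Theorem \ref{thm2} to the pairs $(A,h(A))$ with $h(A)\geq0$. For (2), apply it to $(0,n)$ and, if $j\geq0$, to $(A,j)$. Then $h_R(A')=\max\{n-\rk(A'),j\}$ for $A'\subseteq A$, and we conclude by Lemma \ref{lem:isotropy}(1). For (3), choose $k_0$ such that $p^{k_0-1}$ kills all the groups $A_i$ in Theorem \ref{thm2}. Then $d(A_i,(\Zz/p^k)^r)=r$ for $k\geq k_0$, whereas $d(A_i,0)=0$.
\end{proof}

\section{The $\Ee_\infty$-ring $U$ and the proof of Theorem \ref{thm3}}\label{sec6}
In this section we write $C=C_p$ and $Q=(H\Fp)^{\otimes p}$, with $C$ permuting the factors. Let $\mathbb P(X)=\bigoplus_iD_iX$ be the free $\Ee_\infty$-ring on a spectrum $X$. Let $\Delta_p\colon X\to(X^{\otimes p})^{tC}$ be the Tate diagonal \cite[\S III.1]{NS18}.

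For a spectrum $Y$ with trivial action, the fiberwise Tate construction along $*\to B^2C$ equips $Y^{tC}$ with an action of the group $BC$. This construction is lax symmetric monoidal, and the canonical map $Y\to Y^{tC}$ is equivariant for the trivial action on $Y$. If $C$ is central in $G$, the residual action of $G/C$ on $Y^{tC}$ is pulled back along the map $B(G/C)\to B^2C$ which classifies the extension.

Our goal is a $BC$-equivariant ring map $U^{tC}\to U$, and we obtain it by computing $U^{tC}$. Burklund--Subramanian \cite{BS24} proved the Segal conjecture for free $\Ee_k$-rings on connected finite spectra when $k$ is finite. For $k=\infty$, the Tate diagonal contributes further generators. Indeed, consider the canonical map $X\to X^{tC}$ and the $BC$-equivariant extension $BC_+\otimes X\to(D_pX)^{tC}$ of
\[X\xrightarrow{\ \Delta_p\ }(X^{\otimes p})^{tC}\longrightarrow(D_pX)^{tC}.\]
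Together they define a map of graded $\Ee_\infty$-rings
\[\Theta_X\colon\mathbb P\bigl(X\oplus(BC_+\otimes X)\bigr)\longrightarrow\bigoplus_{i\geq0}(D_iX)^{tC},\]
where $X$ has weight $1$ and $BC_+\otimes X$ has weight $p$. The next lemma restates the classical Segal conjecture.

\begin{lem}\label{lem:free}
If $X$ is finite, then $\Theta_X$ is a $p$-adic equivalence in each weight. In particular, if $X$ is also $1$-connective, then $(D_iX)^{tC}/p$ is $\lceil i/p\rceil$-connective.
\end{lem}
\begin{proof}
First let $X=\Sigma^\infty_+E$ for a finite set $E$. Then $D_iX=\Sigma^\infty_+M_i$, where $M_i$ is the groupoid of $i$-element sets over $E$. The Segal conjecture for $C$, in the form given by Lewis--May--McClure \cite{LMM82}, says that
\[\Sigma^\infty_+\mathrm{Map}(BC,M)\longrightarrow(\Sigma^\infty_+M)^{hC}\longrightarrow(\Sigma^\infty_+M)^{tC}\]
is a $p$-adic equivalence for every finite groupoid $M$. Now $\coprod_i\mathrm{Map}(BC,M_i)$ is the groupoid of finite $C$-sets over $E$. It is the free $\Ee_\infty$-space on the groupoid $E\sqcup(BC\times E)$ of orbits over $E$. Under this identification, the displayed maps assemble to $\Theta_X$. Indeed, they are multiplicative and $BC$-equivariant, and the Tate diagonal of a suspension spectrum is induced by the diagonal \cite[Lemma IV.3.1]{NS18}.

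In general, the mod $p$ reduction of the cofiber of $\Theta_X$ in weight $i$ is an $i$-excisive functor of the finite spectrum $X$. We have shown that it vanishes on finite sums of copies of $\Ss$. Suppose that it is $s$-excisive for some $s\geq1$. Its $s$-th cross effect is then exact in each variable and vanishes at $(\Ss,\ldots,\Ss)$, so it is zero. Hence the functor is $(s-1)$-excisive \cite[\S\S6.1.3--6.1.4]{HA}. By descending induction it is constant, and thus zero. The last assertion holds because the weight $i$ part of the source is $\bigoplus_{a+pb=i}D_aX\otimes D_b(BC_+\otimes X)$.
\end{proof}

The ring $U$ will be filtered with associated graded $\mathbb P(X)$, and the filtration will split after tensoring with $Q$. We therefore need the connectivity estimate of Lemma \ref{lem:free} after tensoring with $Q$. The following argument is adapted from the proof of \cite[Theorem III.1.7]{NS18}.

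\begin{lem}\label{lem:compare}
Let $Y$ be a bounded below spectrum such that $(Q\otimes Y)^{tC}$ is bounded below. For $c\in\Zz$, the spectrum $(Q\otimes Y)^{tC}$ is $c$-connective if and only if $Y^{tC}/p$ is.
\end{lem}
\begin{proof}
The functor $\cT(V)=(V^{\otimes p}\otimes Y)^{tC}$ is exact, by the proof of \cite[Proposition III.1.1]{NS18}. If $V$ is bounded below, then $\cT(V)\simeq\lim_k\cT(\tau_{\leq k}V)$. This is because homotopy orbits and homotopy fixed points both preserve the limit of a tower whose maps become arbitrarily highly connected.

Suppose that $\cT(H\Fp)$ is $c'$-connective. The homotopy groups of $\Ss/p$ are finite $p$-groups, so the Postnikov tower shows that $\cT(\tau_{\geq1}(\Ss/p))$ is $(c'+1)$-connective. Hence $\cT(\Ss/p)\simeq Y^{tC}/p$ is $c'$-connective and has the same $\pi_{c'}$ as $\cT(H\Fp)$. The lemma follows by induction on $c'$.
\end{proof}

\begin{lem}\label{lem:bounded}
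If $X$ is the suspension spectrum of a finite pointed complex, then $(Q\otimes D_iX)^{tC}$ is bounded below.
\end{lem}
\begin{proof}
The $i$-th smash power of a finite pointed simplicial set is a finite $\Sigma_i$-complex whose isotropy groups are products of symmetric groups. So it suffices to treat $(Q\otimes BK_+)^{tC}$ for such a product $K$.

Let $\cA$ be the mod $p$ Steenrod algebra, and let $R_+$ be the Singer construction. We use the following facts.
\begin{enumerate}
\item If $Y$ is a bounded below spectrum of finite type with a $C$-action, there is a strongly convergent Adams spectral sequence from $\mathrm{Ext}_{\cA}(H_c^*(Y^{tC}),\Fp)$ to $\pi_*Y^{tC}$ \cite[Proposition 2.2]{LR12}. The continuous cohomology $H_c^*(Y^{tC})$ is $\Sigma H^*(Y_{hC})[t^{-1}]$, where $t\in H^2(BC)$ is the Euler class.
\item If $V$ is bounded below of finite type, then $H_c^*((V^{\otimes p})^{tC})\cong R_+(H^*V)$ \cite[Theorem 5.9]{LR12}. As a module over $H^*(BC)[t^{-1}]$, this is free on the external $p$-th powers of a basis of $H^*V$.
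\item There is an isomorphism $\Fp\otimes_{\cA}R_+(M)\cong\Fp\otimes_{\cA}M$. Over the finite Hopf subalgebra $\cA(s)$ we have $R_+(M)\cong\mathcal B_s\otimes_{\cA(s-1)}M$, for a bimodule $\mathcal B_s$ which is free as a left $\cA(s)$-module \cite[\S\S1--2]{AGM85}.
\end{enumerate}
By (3), $R_+(\cA)$ is free over every $\cA(s)$. The same then holds for $R_+(\cA)\otimes M$, for any $\cA$-module $M$. So this tensor product is flat over $\cA$, and the functor
\[\mathcal N(M)=\Fp\otimes_{\cA}(R_+(\cA)\otimes M)\]
is exact. The continuous cohomology of $(Q\otimes BK_+)^{tC}$ is $R_+(\cA)\otimes H^*BK$. Hence the spectral sequence in (1) is concentrated on the zero line, where it is dual to $\mathcal N(H^*BK)$. We must show that this graded vector space is bounded below.

By Quillen \cite[\S3]{Qui71}, $H^*BK$ embeds in a finite sum of cohomology rings of elementary abelian $p$-groups. The cohomology of $(\Zz/p)^s$ has a finite filtration by $\cA$-submodules whose quotients are suspensions of $H^*BT^s=\Fp[x_1,\ldots,x_s]$. By exactness, it is enough to consider $\mathcal N(H^*BT^s)$.

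The diagonal $BT^s\to(BT^s)^p$ pulls the external $p$-th power of $x_l$ back to $y_l=x_l^p-t^{p-1}x_l$. By (2), it identifies $R_+(\cA\otimes H^*BT^s)$ with the $\cA$-submodule $R_+(\cA)[y_1,\ldots,y_s]$ of $R_+(\cA)[x_1,\ldots,x_s]$. With $z_l=x_l/t$, we have
\[R_+(\cA)[x_1,\ldots,x_s]=\bigoplus_{0\leq\alpha_l<p}R_+(\cA)[y_1,\ldots,y_s]\,z_1^{\alpha_1}\cdots z_s^{\alpha_s}.\]
The Bockstein of $z_l$ is zero. Its total reduced power, or its total square if $p=2$, is
\[\frac{x_l+x_l^p}{t+t^p}=z_l+\frac{y_l}{t+t^p}.\]
By the Cartan formula, the finite filtration by the degree in $z$ consists of $\cA$-submodules, and its quotients are sums of copies of $R_+(\cA\otimes H^*BT^s)$. It follows from (3) that $\mathcal N(H^*BT^s)$ vanishes in negative degrees.
\end{proof}

We now construct $U$. Fix $n\geq0$. Choose a finite spectrum $F$ of type $n+1$ with a map $F\to\Ss$ which is nonzero on $K(n+1)$-homology, for example the evaluation map of a finite spectrum of type $n+1$. By \cite{HS98}, there is a $v_{n+1}$-self map $v\colon\Sigma^qF\to F$ with $q>0$. The ring $Q^{hC}$ has height $-1$ by Lemma \ref{lem:isotropy}(3). So it is $T(n+1)$-acyclic, and $v$ acts locally nilpotently on $[\Sigma^*F,Q^{hC}]$. Consider the composite
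\[\alpha\colon\Sigma^{ql}F\xrightarrow{\ v^l\ }F\longrightarrow\Ss.\]
We take $l$ so large that $\alpha$ becomes null in $Q^{hC}$, and that $X=\Sigma^{ql+1}F$ is the suspension spectrum of a simply connected finite complex. Let $\overline X$ be the cofiber of $\alpha$, so that there is a cofiber sequence $\Ss\to\overline X\to X$.

Regard $\Ss\to\overline X$ as a unital object of increasingly filtered spectra, with $\Ss$ in filtration $0$ and $\overline X$ in filtrations at least $1$. Let $U_{\leq\bullet}$ be the free filtered $\Ee_\infty$-ring on this unital object. Its associated graded is $\mathbb P(X)$, so $U_{\leq0}=\Ss$ and $U_{\leq i}/U_{\leq i-1}=D_iX$. Define
\[U':=\colim_iU_{\leq i},\qquad U:=(U')^\wedge_p.\]

\begin{lem}\label{lem:heightU}
The ring $U$ is connective and has height $n$.
\end{lem}
\begin{proof}
Each $D_iX$ is $2i$-connective, so $U$ is connective with $\pi_0U=\Zz_p$. The unit of $U$ factors through $\Ss\to\overline X$, which is zero on $K(n+1)$-homology. Thus $0\leq\hgt(U)\leq n$. For $i>0$ the spectrum $D_iX$ is $K(n)$-acyclic, because $X$ has type $n+1$. If $n\geq1$, this gives $K(n)\otimes U\simeq K(n)\otimes U'\simeq K(n)$.
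\end{proof}

\begin{prop}\label{prop:segal}
There is a $BC$-equivariant $\Ee_\infty$-map $U'\otimes(BC\otimes U')\to U^{tC}$ which exhibits the target as the $p$-completion of the source. Here $BC\otimes U'$ is the tensor in $\Ee_\infty$-rings, with $BC$ acting by translation.
\end{prop}
\begin{proof}
By \cite[Lemma I.2.9]{NS18}, the spectrum $U^{tC}\simeq(U')^{tC}$ is $p$-complete. We first show that
\begin{equation}\label{eq:colim}
\colim_i\,(U_{\leq i})^{tC}\longrightarrow(U')^{tC}
\end{equation}
is a $p$-adic equivalence. A nullhomotopy of $\alpha$ in $Q^{hC}$ gives an equivalence $Q^{hC}\otimes\overline X\simeq Q^{hC}\otimes(\Ss\oplus X)$ of unital filtered $Q^{hC}$-modules. Pass to free algebras, and base change along the equivariant map $Q^{hC}\to Q$. We obtain $C$-equivariant equivalences
\[Q\otimes(U'/U_{\leq i})\simeq\bigoplus_{s>i}Q\otimes D_sX.\]
The connectivity of the summands tends to infinity. So the Tate construction of this sum is $\prod_{s>i}(Q\otimes D_sX)^{tC}$. By Lemmas \ref{lem:free}, \ref{lem:compare} and \ref{lem:bounded}, this product is $\lceil i/p\rceil$-connective. By Lemma \ref{lem:compare} again, $(U'/U_{\leq i})^{tC}/p$ is $\lceil i/p\rceil$-connective. Its colimit over $i$ vanishes, which proves the assertion about \eqref{eq:colim}.

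Next, $(U_{\leq\bullet})^{tC}$ is a filtered $\Ee_\infty$-ring with a $BC$-action, and it receives the canonical equivariant map from $U_{\leq\bullet}$. Let $U^{(p)}_{\leq\bullet}$ be the free filtered $\Ee_\infty$-ring on $\Ss\to\overline X$, where $\overline X$ now enters in filtration $p$. Its colimit is again $U'$. The unital map
\[\overline X\xrightarrow{\ \Delta_p\ }(\overline X^{\otimes p})^{tC}\longrightarrow(U_{\leq p})^{tC}\]
extends to a map of filtered $\Ee_\infty$-rings $U^{(p)}_{\leq\bullet}\to(U_{\leq\bullet})^{tC}$. The functor $BC\otimes-$ is left adjoint to forgetting the action. So we obtain a $BC$-equivariant map of filtered $\Ee_\infty$-rings
\[U_{\leq\bullet}\otimes\bigl(BC\otimes U^{(p)}_{\leq\bullet}\bigr)\longrightarrow(U_{\leq\bullet})^{tC}.\]
Passage to the associated graded is symmetric monoidal, preserves colimits and commutes with $(-)^{tC}$. By the naturality of $\Delta_p$ for $\Ss\to\overline X\to X$, the associated graded of this map is $\Theta_X$. Lemma \ref{lem:free} shows that the map is a $p$-adic equivalence in each filtration. Now take the colimit and compose with \eqref{eq:colim}.
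\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The fold map $U'\otimes(BC\otimes U')\to U'$ is $BC$-equivariant for the trivial action on the target. By Proposition \ref{prop:segal}, its $p$-completion is a $BC$-equivariant $\Ee_\infty$-map $\varrho\colon U^{tC}\to U$.

We construct $U^{\tau G}\to U$ by induction on the order of $G$, the case of the trivial group being clear. Choose a central subgroup $C\subseteq G$ of order $p$. Pulling back along $B(G/C)\to B^2C$ shows that $\varrho$ is equivariant for the residual action of $G/C$ on $U^{tC}$ and the trivial action on $U$. Lemma \ref{lem:isotropy}(2) and the inductive hypothesis give $\Ee_\infty$-maps
\[U^{\tau G}\longrightarrow(U^{tC})^{\tau(G/C)}\xrightarrow{\ \varrho\ }U^{\tau(G/C)}\longrightarrow U.\]
For a proper family $\cF$ we thus have ring maps $U\to\Phi^{\cF}U\to U^{\tau G}\to U$. By Lemma \ref{lem:heightU}, all of these rings have height $n$.
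\end{proof}

\begin{thebibliography}{LMMT24}

\bibitem[AGM85]{AGM85} J.~F. Adams, J.~H. Gunawardena and H. Miller, \emph{The Segal conjecture for elementary abelian $p$-groups}, Topology \textbf{24} (1985), 435--460.

\bibitem[AMS98]{AMS98} M. Ando, J. Morava and H. Sadofsky, \emph{Completions of $\Zz/(p)$-Tate cohomology of periodic spectra}, Geom. Topol. \textbf{2} (1998), 145--174.

\bibitem[BHN+19]{BHN19} T. Barthel, M. Hausmann, N. Naumann, T. Nikolaus, J. Noel and N. Stapleton, \emph{The Balmer spectrum of the equivariant homotopy category of a finite abelian group}, Invent. Math. \textbf{216} (2019), 215--240.

\bibitem[Bec]{Bec} H. Beck, \emph{Notes on chromatic blueshift}, \url{https://www.mit.edu/~hbeck/notes/chromatic_blueshift_notes.pdf}.

\bibitem[BR23]{BR23} H.~S. Bergsaker and J. Rognes, \emph{The Segal conjecture for smash powers}, J. Topol. \textbf{16} (2023).

\bibitem[BSY22]{BSY22} R. Burklund, T.~M. Schlank and A. Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

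\bibitem[BS24]{BS24} R. Burklund and V. Subramanian, \emph{A note on the Segal conjecture for large objects}, arXiv:2403.06724.

\bibitem[GS96]{GS96} J.~P.~C. Greenlees and H. Sadofsky, \emph{The Tate spectrum of $v_n$-periodic complex oriented theories}, Math. Z. \textbf{222} (1996), 391--405.

\bibitem[Hah16]{Hahn16} J. Hahn, \emph{On the Bousfield classes of $H_\infty$-ring spectra}, arXiv:1612.04386.

\bibitem[HRW22]{HRW} J. Hahn, A. Raksit and D. Wilson, \emph{A motivic filtration on the topological cyclic homology of commutative ring spectra}, arXiv:2206.11208.

\bibitem[HHR16]{HHR16} M.~A. Hill, M.~J. Hopkins and D.~C. Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. \textbf{184} (2016), 1--262.

\bibitem[HS98]{HS98} M.~J. Hopkins and J.~H. Smith, \emph{Nilpotence and stable homotopy theory II}, Ann. of Math. \textbf{148} (1998), 1--49.

\bibitem[HS96]{HoS96} M. Hovey and H. Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. \textbf{124} (1996), 3579--3585.

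\bibitem[Hua26]{Hua26} P. Huang, \emph{Tate Frobenius and chromatic blueshift of finite spectra}, arXiv:2610.31806.

\bibitem[Jin26]{Jin26} Y. Jin, \emph{Chromatic purity of dualizable categories}, arXiv:2609.26497.

\bibitem[Kuh04]{Kuh04} N.~J. Kuhn, \emph{Tate cohomology and periodic localization of polynomial functors}, Invent. Math. \textbf{157} (2004), 345--370.

\bibitem[LMMT24]{LMMT24} M. Land, A. Mathew, L. Meier and G. Tamme, \emph{Purity in chromatically localized algebraic $K$-theory}, J. Amer. Math. Soc. \textbf{37} (2024), 1011--1040.

\bibitem[LMM82]{LMM82} L.~G. Lewis, J.~P. May and J.~E. McClure, \emph{Classifying $G$-spaces and the Segal conjecture}, in: Current trends in algebraic topology, Part 2, CMS Conf. Proc. \textbf{2}, 1982, 165--179.

\bibitem[Lub67]{Lub67} J. Lubin, \emph{Finite subgroups and isogenies of one-parameter formal Lie groups}, Ann. of Math. \textbf{85} (1967), 296--302.

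\bibitem[LR12]{LR12} S. Lun{\o}e-Nielsen and J. Rognes, \emph{The topological Singer construction}, Doc. Math. \textbf{17} (2012), 861--909.

\bibitem[Lur17]{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem[Nik26]{Nik26} T. Nikolaus, \emph{The generalized Segal conjecture and the coalgebraic Frobenius}, arXiv:2611.33372.

\bibitem[NS18]{NS18} T. Nikolaus and P. Scholze, \emph{On topological cyclic homology}, Acta Math. \textbf{221} (2018), 203--409.

\bibitem[Qui71]{Qui71} D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem[Rav84]{Rav84} D.~C. Ravenel, \emph{Localization with respect to certain periodic homology theories}, Amer. J. Math. \textbf{106} (1984), 351--414.

\bibitem[Rua23]{Rua23} Y. Ruan, \emph{A general blue-shift phenomenon}, arXiv:2301.05030.

\bibitem[Str97]{Str97} N.~P. Strickland, \emph{Finite subgroups of formal groups}, J. Pure Appl. Algebra \textbf{121} (1997), 161--208.

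\bibitem[Zha26a]{Zha26a} J. Zha, \emph{Some chromatic height computations for homotopy fixed points of iterated topological Hochschild homology}, arXiv:2610.33534.

\bibitem[Zha26b]{Zha26b} J. Zha, \emph{Chromatic heights of homotopy fixed points of iterated topological Hochschild homology of connective spectra}, arXiv:2611.23819.

\end{thebibliography}

\end{document}
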